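\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\br}{\mathbf{r}}

\begin{document}

\title[Stochastic systems commuting with the $q$-Boson system]
{Classification of stochastic systems commuting with the multi-species $q$-Boson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all consistent Markov dynamics with bounded jumps and bounded rates which commute with
the multi-species $q$-Boson system or with its $q$-Hahn deformation.
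They come from the center of a deformed affine Hecke algebra,
and are given by a formula of L\'evy--Khintchine type over real-rooted polynomials.
\end{abstract}

\maketitle

\section{Introduction}

In this article we determine which stochastic particle systems arise from the deformed affine Hecke algebra
that underlies the multi-species $q$-Boson system.

In that system particles of colors $1,\ldots,N$ occupy the sites of $\mathbb{Z}$ without exclusion.
If a site carries $n_{\mu}$ particles of color $\mu$ for each $\mu$,
then one particle of color $\mu$ hops to the next site at the rate
\begin{align}
\frac{1-q^{n_{\mu}}}{1-q}\,q^{\sum_{\mu'>\mu}n_{\mu'}}\qquad(0<q<1).
\label{eq:qboson}
\end{align}
The case $N=1$ is due to Sasamoto and Wadati \cite{SW}.
Takeyama \cite{T} obtained the general case by showing that one central element, $X_{1}+\cdots+X_{k}$,
of a deformed affine Hecke algebra yields a transition rate matrix.
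Our particles hop to the right, so our picture is the mirror image of his.

Further stochastic operators have been found since then.
For an additional parameter $0\le\nu<1$, Kuniba, Mangazeev, Maruyama and Okado \cite{KMMO} constructed
commuting stochastic matrices $B_{p}\,(0\le p\le1)$, the multi-species $q$-Hahn operators,
and two rate matrices $Q^{+}$ and $Q^{-}$ which move particles to the right and to the left.
For $N=1$ these go back to \cite{P,T0,BC}. For $\nu=0$ the matrix $Q^{+}$ is \eqref{eq:qboson}.
These works construct examples. We are not aware of an earlier result on whether other examples exist.

We prove the converse statement for all $N\ge1$, $0<q<1$ and $0\le\nu<1$.
Consider rate matrices $Q$, one for each collection of particles, with bounded jumps and bounded rates.
Assume that they are consistent, which means that a distant particle does not affect the law of the others.
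Then $Q$ commutes with $Q^{+}$ if and only if
\begin{align*}
Q=c_{+}Q^{+}+c_{-}Q^{-}+\int(B_{f}-1)\,\Lambda(df).
\end{align*}
Here $c_{\pm}\ge0$, the measure $\Lambda$ lives on probability generating Laurent polynomials $f$ with only real zeros,
and $B_{f}$ is a product of operators $B_{p}$ and a shift (Theorem \ref{thm:main}).
We do not assume that $Q$ is translation invariant, is totally asymmetric, or comes from the algebra.
The same theorem covers discrete time.
In particular, $c_{+}Q^{+}+c_{-}Q^{-}$ is the only possibility if distant particles never jump simultaneously.
For $N\ge2$ we also exclude unbounded jumps for Hamiltonians of the form $\sum_{i}g(X_{i})$.

The proof has three steps. We first show that the operators commuting with $Q^{+}$ are given by the center of the algebra.
Next, de Finetti's theorem reduces the problem to central elements of the forms $\prod_{i}f(X_{i})$ and $\sum_{i}g(X_{i})$.
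Finally, a positive change of basis leads to Hall--Littlewood polynomials,
where Matveev's solution \cite{M} of the Kerov conjecture applies.

We work in the polynomial representation. Its basis used below is a version of the
nonsymmetric spin Hall--Littlewood functions of Borodin and Wheeler \cite{BW}.
The closest classification known to us is that of Gunna and Yeliussizov \cite{GY}.
They describe the positive specializations of inhomogeneous $q$-Whittaker functions, also by means of \cite{M}.
In our language this concerns one-sided operators of product form for $N=1$ and $\nu=0$, with unbounded jumps allowed.
We do not classify the operators of product form with unbounded jumps; see the end of Section \ref{sec:system}.

Section \ref{sec:hecke} sets up the representation and its bases.
Section \ref{sec:Hamiltonian} defines the discrete Hamiltonians and computes the commutant of $Q^{+}$.
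The classification is carried out in Section \ref{sec:system}.

\section{The deformed affine Hecke algebra and its polynomial representation}\label{sec:hecke}

\subsection{Preliminaries}

We always assume $0<q<1$ and $0\le\nu<1$. We write $[n]=(1-q^{n})/(1-q)$ and $(z;q)_{n}=\prod_{i=0}^{n-1}(1-zq^{i})$,
and $\binom{n}{r}_{q}$ is the $q$-binomial coefficient.
Let $L=\mathbb{Z}^{k}$ have the standard basis $v_{1},\ldots,v_{k}$, and put $v_{J}=\sum_{i\in J}v_{i}$.
Let $L_{+}$ be the set of weakly decreasing vectors.
The group $W=\mathfrak{S}_{k}$, with simple transpositions $s_{i}$, acts on $L$ and on the field $K=\mathbb{R}(w_{1},\ldots,w_{k})$.

The Demazure--Lusztig operators
\begin{align}
T_{i}=\frac{(1-q)w_{i}}{w_{i}-w_{i+1}}+\frac{qw_{i}-w_{i+1}}{w_{i}-w_{i+1}}\,s_{i}\qquad(1\le i<k)
\label{eq:T}
\end{align}
satisfy the braid relations and $(T_{i}-1)(T_{i}+q)=0$. Hence $T_{\sigma}$ is defined for $\sigma\in W$.
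The operator $T_{i}$ commutes with multiplication by $s_{i}$-invariant functions, and $T_{i}g=g$ if and only if $s_{i}g=g$.
It preserves the homogeneous polynomials of each degree, and the polynomials of degree at most $n$ in each variable.
If $g$ is a polynomial, then $T_{i}g$ and $g$ agree on the hyperplane $w_{i+1}=qw_{i}$.

Put
\begin{align*}
X=\frac{1+w}{1+\nu w},\qquad X_{i}=X(w_{i}),\qquad \theta=\frac{1-q}{1-\nu}.
\end{align*}
Then
\begin{align*}
T_{i}X_{i}-X_{i+1}T_{i}=X_{i}T_{i}-T_{i}X_{i+1}=\theta\,(X_{i}-1)(1-\nu X_{i+1}).
\end{align*}
After reversing the indices, this is the relation of the four-parameter algebra of \cite{T0} at
$(\alpha,\beta,\gamma,\delta)=(\theta,-\nu\theta,-1,1)$.
For $\nu=0$ it is that of the algebra of \cite{T} at $\alpha=-(1-q)$.
We set $\mathcal{P}=\mathbb{R}[X_{1}^{\pm1},\ldots,X_{k}^{\pm1}]$ and $Z=\mathcal{P}^{W}$.
The elements of $Z$ commute with all $T_{i}$.

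Let $\bm=(m_{1},\ldots,m_{N})$ be a tuple of non-negative integers with sum $|\bm|=k$.
Color the indices $1,\ldots,k$ in weakly increasing order so that $m_{\mu}$ of them have color $\mu$.
Let $W_{\bm}\subset W$ be the subgroup preserving the colors. Define
\begin{align*}
\Sym_{\bm}g=\frac{1}{\prod_{\mu}[m_{\mu}]!}\sum_{\tau\in W_{\bm}}\tau\Bigl(g\prod\frac{w_{i}-qw_{j}}{w_{i}-w_{j}}\Bigr),
\end{align*}
where the product is over the pairs $i<j$ of equal color.
This operator is the identity on $W_{\bm}$-invariant functions \cite[III.1]{Mac}.
For $s_{i}\in W_{\bm}$ we have $\Sym_{\bm}T_{i}=\Sym_{\bm}$,
because $(T_{i}-1)g$ multiplied by the above product changes sign under $s_{i}$.
When there is only one color we write $\Sym$.

\subsection{Bases and positive expansions}

Let $Y$ be a non-constant fractional linear function of $w$, and put $Y_{i}=Y(w_{i})$ and $Y^{\lambda}=\prod_{i}Y_{i}^{\lambda_{i}}$.

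\begin{defn}
For $x=\sigma\lambda$ with $\sigma\in W$ and $\lambda\in L_{+}$, we set
\begin{align*}
E_{x}^{Y}=T_{\sigma}Y^{\lambda},\qquad \Psi_{x}^{Y}=\Sym_{\bm}E_{x}^{Y}.
\end{align*}
We denote by $\mathcal{C}(Y)$ the convex cone generated by all $E_{x}^{Y}$.
The superscript is omitted when $Y=X$.
\end{defn}

The choice of $\sigma$ is irrelevant, since $T_{\tau}Y^{\lambda}=Y^{\lambda}$ when $\tau\lambda=\lambda$.
The Hecke relations give
\begin{align}
T_{i}E_{x}^{Y}=\begin{cases}E_{s_{i}x}^{Y}&(x_{i}\ge x_{i+1}),\\ qE_{s_{i}x}^{Y}+(1-q)E_{x}^{Y}&(x_{i}<x_{i+1}).\end{cases}
\label{eq:TE}
\end{align}
Thus $\mathcal{C}(Y)$ is stable under the $T_{i}$. Directly from the definition,
\begin{align}
E_{(x',x'')}^{Y}=E_{x'}^{Y}E_{x''}^{Y}\quad(\min x'\ge\max x''),\qquad
E_{x+(1,\ldots,1)}^{Y}=Y_{1}\cdots Y_{k}\,E_{x}^{Y},
\label{eq:product}
\end{align}
where $E_{x'}^{Y}$ and $E_{x''}^{Y}$ depend on the first and the last group of variables, respectively.

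The function $\Psi_{x}^{Y}$ depends only on the orbit $W_{\bm}x$.
Let $\inv(y)$ count the pairs $i<j$ of equal color with $y_{i}>y_{j}$. Then
\begin{align}
\sum_{y\in W_{\bm}x}q^{\inv(y)}E_{y}^{Y}=\Bigl(\sum_{y\in W_{\bm}x}q^{\inv(y)}\Bigr)\Psi_{x}^{Y}.
\label{eq:Psi}
\end{align}
Indeed, by \eqref{eq:TE} the left side is fixed by $T_{i}$ for $s_{i}\in W_{\bm}$, so it is unchanged by $\Sym_{\bm}$.

A \emph{cluster} of $x\in L$ is a maximal set $C$ of indices on which $x$ is constant.
For $J\subset\{1,\ldots,k\}$, let $\inv(J,C)$ count the pairs $i<j$ with $i\in J\cap C$ and $j\in C\setminus J$.

\begin{prop}\label{prop:Pieri}
Let $Y=(1+aw)/(1+bw)$ with $a>b\ge0$, or let $Y=w/(1+bw)$ with arbitrary $b$. For every $c\in\mathbb{C}$,
\begin{align*}
\prod_{i=1}^{k}\frac{1+cw_{i}}{1+bw_{i}}\cdot E_{x}^{Y}
=\sum_{J}\prod_{C}\Bigl(q^{\inv(J,C)}\,\phi\bigl(|J\cap C|,|C|\bigr)\Bigr)E_{x+v_{J}}^{Y}.
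\end{align*}
Here $C$ runs over the clusters of $x$, and in the two cases, respectively,
\begin{align*}
\phi(r,n)=\frac{\prod_{i=0}^{r-1}(c-bq^{i})\prod_{i=0}^{n-r-1}(a-cq^{i})}{\prod_{i=0}^{n-1}(a-bq^{i})},\qquad
\phi(r,n)=\prod_{i=0}^{r-1}(c-bq^{i}).
\end{align*}
\end{prop}

\begin{proof}
The second case follows from the first by letting $a\to\infty$, and extends to all $b$ because it is a rational identity in $b$.

Let $x=0$. By \eqref{eq:Psi} the right side is symmetric.
After multiplication by $\prod_{i}(1+bw_{i})$, both sides are linear combinations of elementary symmetric polynomials in the $w_{i}$.
It therefore suffices to compare them at $w_{i}=-q^{i-1}z$, where the operators $T_{i}$ can be dropped. The claim becomes
\begin{align*}
(cz;q)_{k}=\sum_{r=0}^{k}\binom{k}{r}_{q}\phi(r,k)\,(az;q)_{r}\,(bq^{r}z;q)_{k-r}.
\end{align*}
For generic parameters the right side equals
\begin{align*}
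\frac{(bz;q)_{k}(c/a;q)_{k}}{(b/a;q)_{k}}\;
{}_{3}\phi_{2}\left(\begin{matrix}q^{-k},\ az,\ b/c\\ bz,\ q^{1-k}a/c\end{matrix};q,q\right),
\end{align*}
so this is the $q$-Pfaff--Saalsch\"utz sum \cite[(II.12)]{GR}.

For $x=\lambda\in L_{+}$, apply the case just proved in each cluster and multiply by $Y^{\lambda}$.
This factor commutes with the $T_{i}$ acting inside the clusters.
Raising the first few entries of each cluster by one keeps $\lambda$ in $L_{+}$, so we obtain the formula.
For general $x$, apply $T_{\sigma}$, where $\sigma$ is the shortest element with $x=\sigma\lambda$.
It is increasing on each cluster of $\lambda$, and $T_{\sigma}T_{\tau}=T_{\sigma\tau}$ whenever $\tau\lambda=\lambda$.
\end{proof}

\begin{lem}\label{lem:cone}
Let $b\ge0$, $u=w/(1+bw)$ and $\lambda\in L_{+}\cap[0,n]^{k}$. Below, $y$ ranges over $L\cap[0,n]^{k}$.
\begin{enumerate}
\item If $Y=\kappa+\kappa'u$ with $\kappa\ge0$ and $\kappa'>0$, then $Y^{\lambda}$ is a non-negative combination of the $E_{y}^{u}$.
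\item $u^{\lambda}\prod_{i}(1+bw_{i})^{n}$ is a non-negative combination of the $E_{y}^{w}$.
\item If $b=\nu$, then $u^{\lambda}$ is a linear combination of the $E_{y}^{X}$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $n$, for all $k$ at once. The case $n=0$ is trivial.

(1) We may assume $\kappa>0$. Let $r$ be the number of positive entries of $\lambda$, and work in the first $r$ variables.
There $Y^{\lambda}=Y_{1}\cdots Y_{r}\cdot Y^{\lambda-(1,\ldots,1)}$, and the induction hypothesis applies to the last factor.
We have $Y=\kappa(1+cw)/(1+bw)$ with $c>b$.
By Proposition \ref{prop:Pieri}, multiplication by $Y_{1}\cdots Y_{r}$ has non-negative coefficients and raises each index by at most one.
Finally, append zeros using \eqref{eq:product}.

(2) Let $r$ be the number of entries equal to $n$. The function is
\begin{align*}
\prod_{i\le r}w_{i}^{n}\cdot\prod_{i>r}(1+bw_{i})\cdot\prod_{i>r}u_{i}^{\lambda_{i}}(1+bw_{i})^{n-1}.
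\end{align*}
Apply the induction hypothesis to the third factor, Proposition \ref{prop:Pieri} with $Y=w$ to the second, and \eqref{eq:product} to the first.

(3) Argue as in (1) with the roles of $X$ and $u$ exchanged.
The rule for multiplication by $u_{1}\cdots u_{r}$ is the coefficient of $c^{r}$ in Proposition \ref{prop:Pieri}.
\end{proof}

\begin{prop}\label{prop:basis}
Let $Y$ be $w$, $u$ or $X$. The $E_{y}^{Y}$ with $y\in L\cap[0,n]^{k}$ form a basis of
the polynomials of degree at most $n$ in each $Y_{i}$.
Consequently the $E_{x}\,(x\in L)$ form a basis of $\mathcal{P}$,
and the $\Psi_{x}\,(x\in L/W_{\bm})$ form a basis of $\Sym_{\bm}\mathcal{P}$.
\end{prop}

\begin{proof}
The space in question consists of the polynomials of degree at most $n$ in each $w_{i}$, divided by a fixed symmetric function.
Hence it is stable under the $T_{i}$ and contains the $(n+1)^{k}$ given elements.

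For $Y=w$ we show that they span. If $y_{i}>y_{i+1}$, then
\begin{align*}
w^{s_{i}y}=T_{i}w^{y}-(1-q)\sum_{l=0}^{y_{i}-y_{i+1}-1}w^{y-l(v_{i}-v_{i+1})}.
\end{align*}
Use induction on $\sum_{i}y_{i}^{2}$, and then on the number of pairs $i<j$ with $y_{i}<y_{j}$.

For $Y=u$, the lowest homogeneous part of the Taylor series of $E_{y}^{u}$ at $w=0$ is $E_{y}^{w}$.
This gives linear independence.
For $Y=X$ the space is the same as for $u$ with $b=\nu$, and Lemma \ref{lem:cone} (3) with \eqref{eq:TE} shows that the elements span it.
The last assertions follow from \eqref{eq:product} and \eqref{eq:Psi}.
\end{proof}

Put $|y|=\sum_{i}y_{i}$. The proof also shows that a polynomial in the $u_{i}$ which vanishes to order $l$ at the origin
involves only those $E_{y}^{u}$ with $|y|\ge l$.

\section{Discrete Hamiltonians}\label{sec:Hamiltonian}

\subsection{Hamiltonians attached to the center}

We regard $\mathcal{S}_{\bm}=L/W_{\bm}$ as the set of configurations of $m_{\mu}$ particles of color $\mu$ $(1\le\mu\le N)$,
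the $i$-th particle being at the site $x_{i}$.

\begin{defn}
For $F\in Z$, the \emph{discrete Hamiltonian} $H_{F}$ is the matrix on $\mathcal{S}_{\bm}$ determined by
\begin{align*}
F\,\Psi_{x}=\sum_{y\in\mathcal{S}_{\bm}}H_{F}(x,y)\,\Psi_{y}.
\end{align*}
\end{defn}

We have $H_{F}H_{F'}=H_{FF'}$.
For fixed $w$, the function $x\mapsto\Psi_{x}$ is an eigenfunction of $H_{F}$ with eigenvalue $F$; it is a Bethe wave function.
Since $\Psi_{x}=1$ at $w=0$, each row of $H_{F}$ has the sum $F(1,\ldots,1)$. Set
\begin{align*}
B_{p}=H_{\prod_{i}(1-p+pX_{i})},\qquad Q^{\pm}=H_{\sum_{i}(X_{i}^{\pm1}-1)}.
\end{align*}
For tuples $\br\le\bn$ of non-negative integers indexed by the colors, put $r=|\br|$, $n=|\bn|$ and
\begin{align*}
\omega(\br|\bn)=q^{\sum_{\mu<\mu'}r_{\mu}(n_{\mu'}-r_{\mu'})}\prod_{\mu}\binom{n_{\mu}}{r_{\mu}}_{q}.
\end{align*}

Apply Proposition \ref{prop:Pieri} with $a=1$, $b=\nu$ and $c=\nu+(1-\nu)p$.
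It shows that under $B_{p}$ the clusters act independently, and that
a group $\br$ moves one step to the right from a cluster $\bn$ with the weight $\omega(\br|\bn)\phi(r,n)$.
For $0\le p\le1$ these weights are non-negative, so $B_{p}$ is stochastic.

Now differentiate at $p=0$. For $Q^{-}$ use $1-p+pX^{-1}=X^{-1}(p+(1-p)X)$.
We find that $Q^{+}$ and $Q^{-}$ are rate matrices.
They move a non-empty group $\br$ one step to the right and to the left, respectively, at the rates
\begin{align*}
\omega(\br|\bn)\frac{(1-\nu)\,\nu^{r-1}(q;q)_{r-1}}{(\nu q^{n-r};q)_{r}},\qquad
\omega(\bn-\br|\bn)\frac{(1-\nu)(q;q)_{r-1}}{(\nu q^{n-r};q)_{r}}.
\end{align*}
Up to normalization and the order of the colors, these are the operators of \cite{KMMO}.
For $\nu=0$ the first rate reduces to \eqref{eq:qboson}.

For $f=\sum_{|n|\le d}f_{n}X^{n}$ with $f(1)=1$, we write
\begin{align*}
B_{f}=H_{f(X_{1})\cdots f(X_{k})}.
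\end{align*}
Factoring $X^{d}f$ over $\mathbb{C}$, we see that $B_{f}$ is the shift by $-d$ times a product of $2d$ operators $B_{p}$ with complex $p$.
This gives the following.

\begin{lem}\label{lem:factor}
If a configuration consists of groups of particles at mutual distance greater than $2d$,
then the corresponding entries of $B_{f}$ are products over the groups.
A group with a single particle contributes the factor $f_{n}$ when it is displaced by $n$.
\end{lem}

\subsection{The commutant}

We call a matrix $A$ on $\mathcal{S}_{\bm}$ \emph{admissible} if its entries are bounded and there is a number $d$ such that
$A(x,y)=0$ unless $\max_{i}|x_{i}-y_{i}|\le d$ for some representatives of $x$ and $y$.
A configuration is \emph{$D$-separated} if any two of its particles are at distance at least $D$.
Put $p_{1}=X_{1}+\cdots+X_{k}$.

\begin{thm}\label{thm:commutant}
A matrix $A$ on $\mathcal{S}_{\bm}$ is admissible and commutes with $Q^{+}$ if and only if $A=H_{F}$ for some $F\in Z$.
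\end{thm}

We need the following lemma.

\begin{lem}\label{lem:generate}
For every $D\ge1$, the $\Psi_{y}$ with $D$-separated $y$ generate $\Sym_{\bm}\mathcal{P}$ as an $\mathbb{R}[p_{1}]$-module.
\end{lem}

\begin{proof}
It suffices to treat the $E_{y}$ and $\mathcal{P}$. Put $D_{k}=D$ and $D_{r}=3D_{r+1}+2$.
Say that $x$ is of type $r$ if each of its $r$ leftmost particles is at distance at least $D_{r}$ from every other particle.
Every $x$ is of type $0$, and type $k$ means $D$-separated.

Let $x$ be of type $r<k$, and let $i$ be a leftmost one among the remaining particles.
It is alone at its site in $x-v_{i}$. The description of $Q^{+}$ therefore gives
\begin{align*}
E_{x}=p_{1}E_{x-v_{i}}-\sum_{y}c_{y}E_{y},
\end{align*}
where $y_{i}=x_{i}-1$ and $y_{j}-x_{j}\in\{0,1\}$ for $j\ne i$.
Apply this relation $D_{r+1}$ times with the same $i$.
It expresses $E_{x}$ over $\mathbb{R}[p_{1}]$ through elements $E_{y}$ with $y$ of type $r+1$.
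\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:commutant}]
The ring $Z$ is generated by $(X_{1}\cdots X_{k})^{-1}$ and the coefficients in $p$ of $\prod_{i}(1-p+pX_{i})$.
Hence every $H_{F}$ is admissible, and it clearly commutes with $Q^{+}$.

Conversely, let $A$ be admissible and commute with $Q^{+}$.
Define $\widehat{A}\Psi_{x}=\sum_{y}A(x,y)\Psi_{y}$. This operator commutes with multiplication by $p_{1}$.
Call $\lambda\in L_{+}$ \emph{deep} if all $\lambda_{i}-\lambda_{i+1}$ exceed a large constant, which we enlarge when necessary.

\emph{Step 1.} We use a discrete version of the classical argument for differential operators commuting with the Laplacian.
Fix $\sigma\in W$. For deep $\lambda$ write
\begin{align*}
\widehat{A}\Psi_{\sigma\lambda}=\sum_{\delta\in[-d,d]^{k}}a_{\delta}(\lambda)\Psi_{\sigma(\lambda+\delta)},
\end{align*}
and put $a_{\delta}=0$ for all other $\delta$. Let $\nabla_{i}$ be the forward difference in $\lambda_{i}$.
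Since $p_{1}\Psi_{\sigma\lambda}=\sum_{i}\Psi_{\sigma(\lambda+v_{i})}$, commutativity gives $\sum_{i}\nabla_{i}a_{\delta-v_{i}}=0$. Equivalently,
\begin{align*}
\nabla_{i}a_{\delta}=-\sum_{j\ne i}\nabla_{j}a_{\delta+v_{i}-v_{j}}.
\end{align*}
Iterating, we get $\nabla_{i}^{2d+1}a_{\delta}=0$.
So every monomial of degree $2dk+1$ in the $\nabla_{i}$ kills $a_{\delta}$.
Therefore $a_{\delta}(\lambda+n(v_{1}+\cdots+v_{j}))$ is a polynomial in $n\ge0$, for each $j$ and each deep $\lambda$.
It is bounded, hence constant.
Any two deep vectors can be led to a common one by adding vectors $v_{1}+\cdots+v_{j}$, so $a_{\delta}$ is constant.
Thus there is $a^{\sigma}\in\mathcal{P}$ such that
\begin{align}
\widehat{A}\,\Sym_{\bm}T_{\sigma}g=\Sym_{\bm}T_{\sigma}(a^{\sigma}g)
\label{eq:deep}
\end{align}
whenever $g=X^{\lambda}$ with $\lambda$ deep.

\emph{Step 2.} Let $F\in Z$.
By \eqref{eq:deep}, the commutator $[\widehat{A},F]$ kills $\Psi_{y}$ for all sufficiently separated $y$.
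It also commutes with $p_{1}$, so it vanishes by Lemma \ref{lem:generate}.
Hence $\widehat{A}$ is $Z$-linear and extends to a $K^{W}$-linear operator on $\Sym_{\bm}K$.

The $K^{W}$-span of the $X^{\lambda}\,(\lambda\in L_{+})$ is a subring of the finite extension $K$ of $K^{W}$, so it is a field.
It contains every $X_{1}\cdots X_{j}$, so it is $K$.
Multiplying by one deep monomial, we see that the deep monomials also span $K$.
Hence \eqref{eq:deep} holds for all $g\in K$.

\emph{Step 3.} Put $a=a^{1}$ and $a'=a^{s_{i}}$. If $s_{i}\in W_{\bm}$, we may take $a'=a$.
Write \eqref{eq:T} as $T_{i}=\beta+\alpha s_{i}$, where $\alpha,\beta\in K$ are non-zero.
Computing $\widehat{A}\Sym_{\bm}T_{i}g$ by \eqref{eq:deep} in two ways, we obtain
\begin{align*}
0=\Sym_{\bm}\circ\,(aT_{i}-T_{i}a')=\Sym_{\bm}\circ\bigl(\beta\,(a-a')+\alpha\,(a-s_{i}(a'))\,s_{i}\bigr).
\end{align*}
If $s_{i}\in W_{\bm}$, this forces $a=s_{i}(a)$, because $\Sym_{\bm}\ne0$.
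Otherwise the cosets $W_{\bm}$ and $W_{\bm}s_{i}$ are disjoint,
and the linear independence of field automorphisms gives $a=a'=s_{i}(a')$.
So $a\in Z$, and \eqref{eq:deep} with $\sigma=1$ says that $A=H_{a}$.
\end{proof}

\section{Classification of the stochastic systems}\label{sec:system}

\subsection{Setting}

Fix $N\ge1$. From now on the number $k$ of particles varies.

\begin{defn}
A \emph{system} is a family of admissible matrices $A_{\bm}$ on $\mathcal{S}_{\bm}$, one for each non-zero $\bm\in\mathbb{Z}_{\ge0}^{N}$.
It is \emph{consistent} if for each $\bm$ with $|\bm|\ge2$ there is a number $D$ with the following property.
If a particle of $x\in\mathcal{S}_{\bm}$ is at distance at least $D$ from all the others, then
the row of $x$, summed over the displacement of this particle, is the row of the configuration without it.
\end{defn}

The systems $Q^{\pm}$ and $B_{f}$ are consistent.
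Let $\Delta_{d}$ be the simplex of all $f=\sum_{|n|\le d}f_{n}X^{n}$ with $f_{n}\ge0$ and $f(1)=1$.
Denote its vertex $f=1$ by $\mathbf{1}$.
Let $\mathcal{R}_{d}\subset\Delta_{d}$ consist of those $f$ which have only real zeros. These are the functions
\begin{align*}
f=X^{-d}\prod_{l=1}^{2d}(1-p_{l}+p_{l}X)\qquad(0\le p_{l}\le1).
\end{align*}
In particular, $B_{f}$ is stochastic for $f\in\mathcal{R}_{d}$.

\subsection{Products and sums}

In this subsection there is only one color.
By \eqref{eq:Psi}, a symmetric element of $\mathcal{P}$ lies in $\mathcal{C}(X)$ if and only if
its coefficients in the basis $\Psi_{\lambda}$ are non-negative. The same holds for $u$ and $w$.

We use the Hall--Littlewood case of Matveev's theorem.
We state it in the form obtained from the Cauchy identity \cite[III.4]{Mac}.

\begin{thm}[\cite{M}]\label{thm:Matveev}
Let $\Phi\in1+z\mathbb{R}[[z]]$. Suppose that, for every $k$, the series $\Phi(w_{1})\cdots\Phi(w_{k})$
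has non-negative coefficients in the Hall--Littlewood polynomials $P_{\lambda}(w_{1},\ldots,w_{k};q)$. Then
\begin{align*}
\Phi(z)=e^{\gamma z}\prod_{i}\frac{1-q\alpha_{i}z}{1-\alpha_{i}z}\prod_{j}(1+\beta_{j}z)
\end{align*}
with $\gamma,\alpha_{i},\beta_{j}\ge0$ and $\sum_{i}\alpha_{i}+\sum_{j}\beta_{j}<\infty$.
\end{thm}

\begin{prop}\label{prop:product}
If $f\in\Delta_{d}$ and $f(X_{1})\cdots f(X_{k})\in\mathcal{C}(X)$ for all $k$, then $f\in\mathcal{R}_{d}$.
\end{prop}

\begin{proof}
By \eqref{eq:product} we may replace $f$ with $X^{d}f$, a polynomial of degree at most $n=2d$.
By Proposition \ref{prop:basis}, only those $E_{x}$ with $x\in[0,n]^{k}$ then occur in $\prod_{i}f(X_{i})$.
We have $X=1+(1-\nu)u$ for $b=\nu$.
Lemma \ref{lem:cone} (1), (2) and \eqref{eq:TE} show that the polynomial
\begin{align*}
\Phi(w)=(1+\nu w)^{n}f(X(w))
\end{align*}
satisfies $\prod_{i}\Phi(w_{i})\in\mathcal{C}(w)$.
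Now $\Psi_{\lambda}^{w}$ is a positive multiple of $P_{\lambda}$ \cite[III.2]{Mac}, and $\Phi(0)=1$.
By Theorem \ref{thm:Matveev} all zeros of $\Phi$ are real. A non-real zero of $f$ would give a non-real zero of $\Phi$.
\end{proof}

\begin{prop}\label{prop:sum}
Let $g$ be a real Laurent polynomial such that $g(X_{1})+\cdots+g(X_{k})\in\mathbb{R}+\mathcal{C}(X)$ for all $k$.
Then $g$ is a linear combination of $X^{-1}$, $1$ and $X$.
\end{prop}

\begin{proof}
Write $g=g_{+}+g_{-}$ with $g_{\pm}\in\mathbb{R}[X^{\pm1}]$.
By Proposition \ref{prop:basis} and \eqref{eq:product}, the sum $\sum_{i}g_{+}(X_{i})$ involves only $E_{x}$ with $x\ge0$,
and $\sum_{i}g_{-}(X_{i})$ only those with $x\le0$. So both $g_{+}$ and $g_{-}$ satisfy the hypothesis.

We reduce both cases to one statement. For $g_{+}$, put $b=\nu$ and apply Lemma \ref{lem:cone} (1) to $X=1+(1-\nu)u$.
For $g_{-}$, use the automorphism $w_{i}\mapsto1/w_{k+1-i}$ of $K$.
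It interchanges $T_{i}$ and $T_{k-i}$, and sends $X_{i}^{-1}$ to $Y_{k+1-i}$, where $Y=\nu+(1-\nu)u$ and $b=1$.
Hence it sends $E_{x}$ to $E^{Y}_{(-x_{k},\ldots,-x_{1})}$, and Lemma \ref{lem:cone} (1) applies again.
In both cases we obtain $b\ge0$ and a polynomial $\gamma(u)=\sum_{n=0}^{d}\gamma_{n}u^{n}$, of the same degree $d$ as $g_{\pm}$, such that
\begin{align*}
\gamma(u_{1})+\cdots+\gamma(u_{k})\in\mathbb{R}+\mathcal{C}(u)\qquad(k\ge1).
\end{align*}
Suppose that $d\ge2$. The case $k=1$ gives $\gamma_{d}>0$.

Let $t$ be a formal variable. Then $u/(1-tu)=w/(1+(b-t)w)$.
Use the second case of Proposition \ref{prop:Pieri} with $x=0$ and with $b-t$ in place of $b$, and differentiate at $c=b-t$. This gives
\begin{align}
\sum_{i=1}^{k}\frac{u_{i}}{1-tu_{i}}
=\sum_{r=1}^{k}\binom{k}{r}_{q}(q;q)_{r-1}(b-t)^{r-1}\,\Sym\prod_{i=1}^{r}\frac{u_{i}}{1-tu_{i}}.
\label{eq:powersum}
\end{align}
Expand in powers of $t$ and in the basis $\Psi^{u}_{\lambda}$.
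By \eqref{eq:product}, the terms with $r<k$ involve only $\lambda$ with $\lambda_{k}=0$.
The term $r=k$ is
\begin{align*}
(q;q)_{k-1}(b-t)^{k-1}\,u_{1}\cdots u_{k}\sum_{l\ge0}t^{l}h_{l}(u_{1},\ldots,u_{k}),
\end{align*}
where $h_{l}$ is the complete symmetric polynomial.
Here $h_{l}$ involves only $\lambda$ with $|\lambda|\ge l$.
The coefficient of $\Psi^{u}_{(1,0,\ldots,0)}$ in $h_{1}$ is $[k]$, by \eqref{eq:powersum} at $t=0$.
So for $\varepsilon\in\{0,1\}$ the coefficient of $\Psi^{u}_{(1+\varepsilon,1,\ldots,1)}$ in \eqref{eq:powersum}
is $t^{\varepsilon}(b-t)^{k-1}$ times a positive constant.

The coefficient of $t^{n-1}$ on the left side of \eqref{eq:powersum} is $\sum_{i}u_{i}^{n}$. Our hypothesis therefore implies
\begin{align*}
S_{k}:=\sum_{n=1+\varepsilon}^{\min(d,\,k+\varepsilon)}(-1)^{n-1-\varepsilon}\binom{k-1}{n-1-\varepsilon}b^{\,k-n+\varepsilon}\,\gamma_{n}\ge0.
\end{align*}
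Choose $\varepsilon$ so that $d-\varepsilon$ is even. If $b=0$, then $S_{d-\varepsilon}=-\gamma_{d}<0$.
If $b>0$, then $b^{-k}S_{k}$ is a polynomial in $k$ with negative leading coefficient.
Both cases are contradictory.
\end{proof}

\subsection{Derivation of all transition rate matrices}

\begin{thm}\label{thm:main}
Let $N\ge1$, $0<q<1$ and $0\le\nu<1$.
\begin{enumerate}
\item The consistent systems of transition rate matrices which commute with $Q^{+}$ are exactly
\begin{align}
Q=c_{+}Q^{+}+c_{-}Q^{-}+\int(B_{f}-1)\,\Lambda(df).
\label{eq:main}
\end{align}
Here $c_{\pm}\ge0$, and $\Lambda$ is a measure on $\mathcal{R}_{d}\setminus\{\mathbf{1}\}$, for some $d$,
with $\int(1-f_{0})\,\Lambda(df)<\infty$. The triple $(c_{+},c_{-},\Lambda)$ is determined by $Q$.
\item The consistent systems of stochastic matrices which commute with $Q^{+}$ are exactly
$\int B_{f}\,\Lambda(df)$, where $\Lambda$ is a probability measure on some $\mathcal{R}_{d}$.
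\end{enumerate}
\end{thm}

\begin{proof}
(1) The coefficients of $\prod_{i}f(X_{i})-1$ are $O(1-f_{0})$ on $\Delta_{d}$.
So the right side of \eqref{eq:main} is $H_{F}$ with $F\in Z$.
It is a consistent system of rate matrices, because $Q^{\pm}$ and the $B_{f}-1$ are.

Conversely, let $Q$ be as in the statement. By Theorem \ref{thm:commutant} we have $Q_{\bm}=H_{F_{\bm}}$.
For a sufficiently separated configuration, the entry belonging to a displacement $\delta\in L$ is the coefficient of $X^{\delta}$ in $F_{\bm}$.
By consistency, removing a particle amounts to setting one variable of $F_{\bm}$ equal to $1$.
If $|\bm|=|\bm'|$, both $F_{\bm}$ and $F_{\bm'}$ are obtained from $F_{\bm+\bm'}$ in this way, so they are equal.
Thus $F_{\bm}=F_{k}$ depends only on $k=|\bm|$, and we may work with one color. We have
\begin{align*}
F_{k}(X_{1},\ldots,X_{k-1},1)=F_{k-1},\qquad F_{1}(1)=0,
\end{align*}
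and the non-constant monomials of $F_{k}$ have non-negative coefficients.
Choose $d\ge1$ so that the exponents of $F_{1}$ lie in $[-d,d]$. Then so do those of every $F_{k}$.

\emph{Step 1.} We decompose $Q$ by an argument familiar from exchangeable coalescents \cite{Pit}.
Put $\mathcal{L}(1)=0$, and let $\mathcal{L}(f_{\delta_{1}}\cdots f_{\delta_{k}})$ be the coefficient of $X^{\delta}$ in $F_{k}$.
The symmetry of $F_{k}$ and the relations above show that $\mathcal{L}$ is a well-defined linear functional on the polynomial functions on $\Delta_{d}$.
By construction $F_{k}=\mathcal{L}(\prod_{i}f(X_{i}))$, so $Q=\mathcal{L}(B_{f})$ entrywise.

By de Finetti's theorem, a linear functional which is non-negative on all monomials in the $f_{n}$ is
the integral against a unique finite positive measure on $\Delta_{d}$.
Hence for $n\ne0$ there is such a measure $\Lambda_{n}$ with $\mathcal{L}(f_{n}P)=\int P\,d\Lambda_{n}$ for all polynomials $P$.
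By uniqueness, $f_{n'}\Lambda_{n}=f_{n}\Lambda_{n'}$. Put
\begin{align*}
g_{n}=\Lambda_{n}(\{\mathbf{1}\}),\qquad
\Lambda=\frac{1}{1-f_{0}}\sum_{n\ne0}\Lambda_{n}\quad\text{on }\Delta_{d}\setminus\{\mathbf{1}\}.
\end{align*}
Then $\Lambda_{n}=f_{n}\Lambda$ away from $\mathbf{1}$, and $\int(1-f_{0})\,d\Lambda<\infty$.
Taking the $f_{n}\,(n\ne0)$ as coordinates, we get
\begin{align}
\mathcal{L}(P)=\sum_{n\ne0}g_{n}\frac{\partial P}{\partial f_{n}}(\mathbf{1})+\int\bigl(P(f)-P(\mathbf{1})\bigr)\Lambda(df),
\label{eq:LK}
\end{align}
as one checks on constants and on multiples of each $f_{n}$.
This formula also shows that $g_{n}$ and $\Lambda$ are unique.
With $g=\sum_{n\ne0}g_{n}(X^{n}-1)$ it yields
\begin{align*}
F_{k}=\sum_{i=1}^{k}g(X_{i})+\int\Bigl(\prod_{i=1}^{k}f(X_{i})-1\Bigr)\Lambda(df).
\end{align*}

\emph{Step 2.} We show that each term is positive by itself.
Let $b_{\lambda}(f)=B_{f}(0,\lambda)$ be the coefficient of $\Psi_{\lambda}$ in $\prod_{i=1}^{k}f(X_{i})$.
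Add separated particles far from the origin.
By Lemma \ref{lem:factor}, the product $b_{\lambda}M$ is an entry of $B_{f}$ for every monomial $M$ in the $f_{n}$.
It is off-diagonal unless $\lambda=0$ and $M$ is a power of $f_{0}$.
Apart from this exception, $\mathcal{L}(b_{\lambda}M)\ge0$.

First take $M$ divisible by $f_{n}$ with $n\ne0$.
The signed measure $b_{\lambda}\Lambda_{n}$ is then non-negative on all monomials, so it is positive.
Hence, for $\Lambda$-almost every $f$, we have $b_{\lambda}(f)\ge0$ for all $k$ and $\lambda$.
By Proposition \ref{prop:product}, the measure $\Lambda$ is carried by $\mathcal{R}_{d}$.

Next take $\lambda\ne0$ and $M=f_{0}^{\,j}$. Since $b_{\lambda}(\mathbf{1})=0$, formula \eqref{eq:LK} gives
\begin{align*}
0\le\sum_{n\ne0}g_{n}\frac{\partial b_{\lambda}}{\partial f_{n}}(\mathbf{1})+\int b_{\lambda}f_{0}^{\,j}\,d\Lambda.
\end{align*}
The integral tends to $0$ as $j\to\infty$ by dominated convergence.
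The first sum is the coefficient of $\Psi_{\lambda}$ in $\sum_{i}g(X_{i})$.
By Proposition \ref{prop:sum}, $g_{n}=0$ for $|n|\ge2$. This is \eqref{eq:main} with $c_{\pm}=g_{\pm1}$.

(2) Mixtures of the $B_{f}$ have the required properties.
Conversely, let $A$ be such a system and apply (1) to $A-1$.
The diagonal entry of $A$ at a sufficiently separated configuration of $k$ particles is
\begin{align*}
1-k(c_{+}+c_{-})-\int(1-f_{0}^{\,k})\,\Lambda(df)\ge0.
\end{align*}
Letting $k\to\infty$, we see that $c_{\pm}=0$ and that $\Lambda$ has mass at most $1$. Put the remaining mass at $\mathbf{1}$.
\end{proof}

The process \eqref{eq:main} runs as follows. Each cluster emits groups to its two neighbors according to $c_{+}Q^{+}+c_{-}Q^{-}$.
In addition, at the rate $\Lambda(df)$ the whole configuration undergoes the shift and the $q$-Hahn updates of which $B_{f}$ is composed.
Two distant particles jump simultaneously at the rate $\int(1-f_{0})^{2}\,d\Lambda$. This gives the following.

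\begin{cor}
The only consistent systems of rate matrices which commute with $Q^{+}$, and in which distant particles never jump simultaneously,
are $c_{+}Q^{+}+c_{-}Q^{-}$ with $c_{\pm}\ge0$.
\end{cor}

\subsection{Unbounded jumps}

With two colors, Hamiltonians of the form $\sum_{i}g(X_{i})$ give nothing new even when long jumps are allowed.

\begin{prop}
Let $g_{n}\ge0\,(n\ne0)$ be summable, and put $g^{(d)}=\sum_{0<|n|\le d}g_{n}(X^{n}-1)$.
Consider two particles of different colors.
If the off-diagonal entries of $H_{g^{(d)}(X_{1})+g^{(d)}(X_{2})}$ have non-negative limits as $d\to\infty$, then $g_{n}=0$ for $|n|\ge2$.
\end{prop}

\begin{proof}
Here $\Psi_{x}=E_{x}$. For $l\ge1$, let $\kappa_{l}$ be the coefficient of $E_{(1,0)}$ in $X_{2}^{l}$,
and let $\kappa'_{l}$ be the coefficient of $E_{(0,-1)}$ in $X_{1}^{-l}$. We have
\begin{align*}
E_{(0,l)}&=X_{2}^{l}+\theta\,(X_{1}-1)(1-\nu X_{2})\,h_{l-1}(X_{1},X_{2}),\\
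E_{(-l,0)}&=X_{1}^{-l}+\theta\,(1-X_{1}^{-1})(X_{2}^{-1}-\nu)\,h_{l-1}(X_{1}^{-1},X_{2}^{-1}).
\end{align*}
By Proposition \ref{prop:basis} and \eqref{eq:product}, monomials involving both variables do not contribute to the coefficients in question.
Put $\rho=\theta/(1+\nu\theta)=(1-q)/(1-q\nu)$, so that $0<\rho<1$.
The two identities give $\kappa_{1}=\kappa_{1}'=-\rho$, and for $l\ge2$
\begin{align*}
\kappa_{l}=\rho\,(\kappa_{l-1}+\delta_{l,2}),\qquad \kappa'_{l}=\nu\rho\,(\kappa'_{l-1}+\delta_{l,2}).
\end{align*}
Hence $\kappa_{l}=(1-\rho)\rho^{l-1}$ and $\kappa'_{l}=(1-\rho)(\nu\rho)^{l-1}$ for $l\ge2$.
In particular $\sum_{l\ge2}\kappa_{l}=\rho$ and $\sum_{l\ge2}\kappa'_{l}\le\rho$.

Let $m\ge1$, and expand $(g^{(d)}(X_{1})+g^{(d)}(X_{2}))X_{1}^{m}$.
Only the monomials $X_{1}^{m}X_{2}^{m+l}$ contribute to $E_{(m+1,m)}$, and only the monomials $X_{1}^{-l}$ contribute to $E_{(0,-1)}$.
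The limits of these two entries are therefore
\begin{align*}
-\rho\,g_{m+1}+\sum_{l\ge2}\kappa_{l}\,g_{m+l},\qquad -\rho\,g_{-m-1}+\sum_{l\ge2}\kappa'_{l}\,g_{-m-l}.
\end{align*}
Suppose that $\max_{n\ge2}g_{n}>0$, and let $m+1$ be the largest index at which the maximum is attained.
Then the first limit is negative. The indices $n\le-2$ are treated in the same way.
\end{proof}

Two colors are needed here. For $N=1$ and $\nu>0$, the higher spin vertex model of \cite{CP},
expanded to first order in its spectral parameter, gives a rate matrix with $g=(X-1)/(1-\nu X)$.

We have not determined for which $f$ of unbounded support $B_{f}$ is stochastic.
For $N\ge2$ and $\nu>0$ we expect these to be exactly the generating functions of normalized P\'olya frequency sequences,
as Proposition \ref{prop:product} suggests, but we have no proof.
A related one-species problem at $q=0$ is left open by Gorin and Korotkikh \cite{GK}.

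\end{document}
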